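# Competing Salesmen in Fixed Dimension: The Geometric Game Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Competing Salesmen Problem (CSP) of Fekete, Fleischer, Fraenkel and Schmitt, two players race to reach a majority of a set of customers. On graphs the problem is PSPACE-complete. Its authors asked what happens when the customers are points in a space of fixed dimension and the players move freely.

We prove that the geometric game with alternating unit steps is undecidable in the Manhattan metric. The dimension, the customers and the starting point of the first player can all be fixed in advance, so that the only input is the rational starting point of the second player. There are no obstacles, and the players have equal speed and complete information. As a consequence, the time needed to force a win has no computable bound, even against one fixed set of customers.

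In contrast, the game is decidable in exponential time in the Manhattan plane, and in every dimension under the maximum norm. The Euclidean case remains open.

**Keywords:** Combinatorial games, undecidability, probabilistic automata, Manhattan metric, Competing Salesmen Problem (CSP).

**Classification:** 03D35, 68Q17, 91A46

## 1 Introduction

In the geometric Traveling Salesman Problem, the customers are points and the salesman may travel anywhere between them. This freedom creates no difficulty of principle: he has only finitely many orders to compare.

A competitor changes the situation. A salesman may now have to wait between the customers, ready to answer several threats at once, and his exact position can matter. Fekete, Fleischer, Fraenkel and Schmitt [3] introduced this two-player game on graphs and proved it PSPACE-complete. In their conclusions they proposed a geometric version in fixed dimension, with motion that is either continuous or in discrete portions. We study the version with discrete portions.

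An instance of the *geometric CSP* consists of a finite set of *sites* in a normed space $\mathbb R^d$ and starting points for the players I and II. Each site houses a positive number of customers, called its *weight*. In every *round*, first I and then II moves to a point at distance at most 1 from his current one; staying put is allowed. A player who ends a move on a site that is still free *captures* all its customers. Player I *wins* if he captures more than half of all customers. (He can then end the game by visiting the remaining sites.)

One might expect the geometric game to be a finely discretized graph game, and hence decidable. We show that in the Manhattan metric it is not. By a sequence of threats, one player can force the other to carry out an arbitrarily long computation in the coordinates of his own position, before a single customer has been captured.

## 2 Preliminaries

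Competitive routing has also been studied with heuristic methods; see Kendall and Li [5]. The closest hardness results we know concern pursuit. Reif and Tate [7] proved an exponential-time lower bound for a pursuit game among polyhedral obstacles in three dimensions. Ibragimov, Khoussainov and Pauly [4] showed that the winner of a general differential game cannot be computed. Storing the state of a machine in the coordinates of a moving point is familiar from hybrid systems [2]. In our setting there are no obstacles or dynamics to design, and all constraints must come from the competition for customers.

Until Section 6, $|\cdot|$ denotes the Manhattan norm. A player needs $\tau(p,q)=\lceil |p-q|\rceil$ moves to get from $p$ to $q$. To *walk* to a point means to go there along a straight segment at full speed. We use the following *race rule* throughout.

> Suppose a player at $p$ is to move, his opponent is at $q$, the site $c$ is free, and $\tau(p,c)\le\tau(q,c)$. By walking to $c$, the player captures $c$ and every free site on which he lands along the way.

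Indeed, if he lands on $c'$ after $t$ moves, then $\tau(q,c')\ge\tau(q,c)-\tau(c',c)\ge t$.

Our reduction starts from probabilistic automata. Their emptiness problem was proved undecidable by Nasu and Honda [6]. We need the following sharper form.

**Theorem 2.1 (Rote [8, Theorem 1(b)]).** *There is a fixed finite family $(M_\sigma)_{\sigma\in\Gamma}$ of rational stochastic $7\times7$ matrices for which the following problem is undecidable. Given a rational probability vector $\pi$, is there a word $\sigma_1\cdots\sigma_t$ such that the first entry of $\pi M_{\sigma_1}\cdots M_{\sigma_t}$ exceeds $1/7$?*

We call such a word *accepted*. It does not matter whether the empty word is allowed, as it can be tested separately.

Section 3 states the main theorem and describes the construction. Sections 4 and 5 give the strategies for I and II that complete the proof. Section 6 treats the maximum norm and the Manhattan plane, and Section 7 lists open problems.

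## 3 Complexity

**Theorem 3.1.** *There are a dimension $d$, a finite set of weighted sites in $\frac12\mathbb Z^d$, and a starting point for player I with the following property. It is undecidable whether I can force a win in the Manhattan metric, given a starting point in $\mathbb Q^d$ for player II.*

The construction has two parts. The *register* lets the position of II hold a probability vector. The *customers* force II to update it as I dictates. The starting point of II will encode $\pi$, and I will be able to force a win if and only if some word is accepted.

### The register

Add a dummy state 0 to the states $1,\dots,7$. Let $\bot$ be the probability vector concentrated on state 0, and put $\bot M_\sigma=\bot$. The register is a point of $\mathbb R^{24}$, divided into three blocks of eight coordinates indexed by $p\in\mathbb Z_3$. For probability vectors $u,v$ on $\{0,\dots,7\}$, let $[u,v]_p$ be the point with $u/2$ in block $p$, with $v/2$ in block $p+1$, and with zeros in block $p+2$.

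A *station* is a pair $s=(p,\sigma)\in\mathbb Z_3\times\Gamma$. Its *cell* $C_s$ consists of all points $[u,v]_p$ with
$$u_1\le\tfrac17,\qquad v_1\le\tfrac17,\qquad v_q\ge\sum_{r=1}^7u_r(M_\sigma)_{rq}\quad(1\le q\le7).$$
This is a rational polytope in the standard simplex, and it contains $[\bot,\bot]_p$. Fix an initial station $s^0$ with $p=0$, and let $\zeta^0=[\bot,\pi]_0$. Call $[u,v]_p$ *good* if each of $u,v$ is either $\bot$ or of the form $\pi M_{\sigma_1}\cdots M_{\sigma_t}$ with $t\ge0$.

**Lemma 3.2.**

(a) *If some word is accepted, there are stations $s^1,\dots,s^t$ for which no sequence $\zeta^0,\zeta^1,\dots,\zeta^t$ with steps of length at most 1 satisfies $\zeta^k\in C_{s^k}$ for all $0\le k\le t$.*

(b) *If no word is accepted, then $\zeta^0\in C_{s^0}$, and every good point is within distance 1 of a good point of each cell.*

**Proof:** (a) Take $s^k=(k\bmod3,\sigma_k)$ for an accepted word. A step from $[u,v]_p$ into the cell of $(p+1,\sigma)$ must empty block $p$ and fill block $p+2$. This already has length 1, so block $p+1$ does not change, and the new point is $[v,v']_{p+1}$. If $v$ has no mass on state 0, then $v'\ge vM_\sigma$, and equality holds because both vectors have total mass 1. By induction, the second vector of $\zeta^t$ is $\pi M_{\sigma_1}\cdots M_{\sigma_t}$. Its first entry exceeds $1/7$, a contradiction.

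(b) All vectors occurring in good points have first entry at most $1/7$. From $[u,v]_p$, reach the cells of $(p+1,\sigma)$, $(p,\sigma)$ and $(p-1,\sigma)$ by moving to $[v,vM_\sigma]_{p+1}$, $[u,uM_\sigma]_p$ and $[\bot,u]_{p-1}$, respectively. □

Customers can only impose conditions on distances, so we must turn the cells into intersections of balls. Replace each register coordinate $\zeta_j$ by a *group* of $N$ coordinates, each equal to $\zeta_j/N$. This embeds $\mathbb R^{24}$ isometrically in $V=\mathbb R^K$, where $K=24N$. From now on we regard registers and cells as lying in $V$. For a sign vector $\varepsilon\in\{\pm1\}^K$, let
$$\gamma(s,\varepsilon)=\Big\lfloor\min_{y\in C_s}\langle\varepsilon,y\rangle\Big\rfloor\in\{-1,0,1\}.$$

**Lemma 3.3.** *For a suitable even $N$, every cell satisfies*
$$C_s=\{y\in V:\langle\varepsilon,y\rangle\ge\gamma(s,\varepsilon)\text{ for all }\varepsilon\}.$$

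**Proof:** On the simplex, each defining inequality of a cell can be written as $\sum_jc_j\zeta_j\ge0$ with integers $c_j$. Choose $N$ even with $N/2\ge|c_j|$ for all these coefficients.

Let $y$ belong to the right-hand side. Since $\gamma\ge-1$, we have $|y|\le1$. The all-ones vector has $\gamma=1$, so $y$ lies in the standard simplex.

If $\varepsilon$ has $N/2$ plus signs in every group, then $\gamma(s,\pm\varepsilon)=0$, and so $\langle\varepsilon,y\rangle=0$. Exchanging two opposite signs within a group shows that $y$ is constant on each group. Hence $y$ represents a register $\zeta$.

Finally, a sign vector with $N/2+c_j$ plus signs in group $j$ has $\gamma\ge0$ and gives $\langle\varepsilon,y\rangle=\frac2N\sum_jc_j\zeta_j$. Thus $y\in C_s$. The other inclusion is immediate. □

List every pair $(s,\varepsilon)$ **twice**, and call the entries of the list *tests*. Test $i$, for $1\le i\le m$, has a station $s_i$, a sign vector $\varepsilon_i$, and numbers $\gamma_i=\gamma(s_i,\varepsilon_i)$ and $\rho_i=K-\gamma_i$. We always have $|y-\varepsilon_i|\ge K-\langle\varepsilon_i,y\rangle$, with equality on the simplex. In particular,
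$$|y-\varepsilon_i|\le\rho_i\qquad\text{for all }y\in C_{s_i}.\tag{1}$$

### The customers

We use the constants
$$B=2^{m+1},\qquad \eta=2B+2K+2,\qquad H=60\eta,\qquad G=200\eta,$$
$$n=4m+1,\qquad E=4G,\qquad \ell=10nE,\qquad D=10\ell,\qquad W=4mB.$$

There are $n$ sites called *outposts*: $\alpha_i,\alpha_i',\beta_i,\beta_i'$ for each test $i$, and one more, $\xi$. The space $\mathbb R^d$ is the direct sum of

- the register space $V$;
- an axis $e_s$ for each station $s$, and a further axis $e_*$;
- an axis $e_c$ for each outpost $c$;
- two axes $e_h$ and $e_z$.

Put $a_s=(e_s+e_*)/2$. These points have norm 1 and mutual distance 1.

Outpost $c$ is located at $De_c+p_c$. Its offset $p_c$, its weight $w(c)$ and an auxiliary number $o_c$ are as follows.

| $c$ | $p_c$ | $w(c)$ | $o_c$ |
|---|---|---|---|
| $\alpha_i$ | $Ge_h+a_{s_i}$ | $3B+2^i$ | $2^i$ |
| $\alpha_i'$ | $3Ge_h$ | $3B+2^i$ | $2^i$ |
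| $\beta_i$ | $-(G-H)e_h+\varepsilon_i$ | $B-2^i$ | $B-2^i+\gamma_i/2$ |
| $\beta_i'$ | $3Ge_h$ | $B-2^i$ | $B-2^i+\gamma_i/2$ |
| $\xi$ | $3Ge_h$ | $4B$ | $1$ |

The *junction* is the point $J=\sum_c(D-o_c)e_c$, which is not a site. Its norm is an integer, because the half-integers $o_c$ come in equal pairs. Write
$$R=|J|+G,\qquad \Lambda=|J|-D\ge D.$$

The remaining sites lie on the line through $J$ in direction $e_z$. As in [3], we call the heavy ones *caches*.

- The *near cache* $Z^+=J+32\eta\,e_z$ has weight $W+4B$.
- The *far cache* $Z^-=J-\ell e_z$ has weight $W+3B$.
- For $1\le k\le m$, the *marker* $f_k=J-b_ke_z$ lies at depth $b_k=H/2-B-K+2^{k+1}$, so $0<b_k<30\eta$. We set $w(f_1)=4$ and $w(f_k)=2^k$ for $k\ge2$. Thus $f_1,\dots,f_k$ together weigh $2^{k+1}$, and all markers together weigh $B$.

We say that I is *at station $s$* if he is at $Ge_h+a_s$. A *home point* of II is a point $-(G-H)e_h+\zeta$ with $\zeta$ in the standard simplex of $V$. Player I starts at station $s^0$, and II starts at the home point with register $\zeta^0$. Only this last point depends on $\pi$, and it is rational and computable from $\pi$.

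**Remarks.**

(a) The total weight is $4W+12B$. So I wins exactly if he gets more than $2W+6B$. The two caches together form a majority.

(b) The distance $t_c=|c-J|=\Lambda+2o_c+|p_c|$ is an integer between $\Lambda$ and $\Lambda+E$. The distance from $c$ to the point $J+re_z$ is $t_c+|r|$. We have
$$t_{\alpha_i}=R-D+2^{i+1}+1,\qquad \rho_j+t_{\beta_j}=R-D-H+2B+2K-2^{j+1},$$
and therefore
$$t_{\alpha_i}-(\rho_j+t_{\beta_j})-1=b_i+b_j.\tag{2}$$
Every outpost satisfies $t_c\ge R-D-H$.

(c) Distinct outposts are at distance at least $2D$. For $i\ne j$ we have $|\alpha_i-\alpha_j|=2D+\kappa_{ij}$, where $\kappa_{ij}=0$ if $s_i=s_j$ and $\kappa_{ij}=1$ otherwise. A route that visits two outposts and then $J$ has length at least $2D+\Lambda\ge R+G$.

(d) Sort the free outposts by decreasing weight, and call the total weight in the even positions the *second share*. The full list consists of $\xi$, then the pairs $\alpha_i,\alpha_i'$, then the pairs $\beta_j,\beta_j'$. Suppose at most one $\alpha_i$ and at most one $\beta_j$ have been removed. Each intact pair contributes one member to the second share, and so does the first unpaired outpost after $\xi$. A second unpaired outpost lands in an odd position. Since $\sum_i(w(\alpha_i)+w(\beta_i))=W$, the second share is $W-w(\beta_j)$ if both an $\alpha_i$ and $\beta_j$ have been removed, and $W$ otherwise.

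The intended play is as follows. Player I moves from station to station, and II keeps his register in the corresponding cell. If II ever fails a test $i$, then I runs through $\alpha_i$ to the junction. The only adequate answer of II is to run through $\beta_i$, collect $f_1,\dots,f_i$, and still reach the near cache first. By (2), he has just enough time for this when he has passed the test. A different outpost $\beta_j$ is either too light or too slow. Finally, I takes the far cache, and the players return to divide the outposts.

The next lemma settles this last stage.

**Lemma 3.4.** *Suppose a player is at $J$ and is to move. Let $w_1\ge w_2\ge\cdots$ be the weights of the free outposts.*

(a) *If his opponent is within distance $4\ell$ of $J$, he can capture outposts of total weight at least $w_2+w_4+\cdots$.*

(b) *If his opponent is at $Z^-$, he can capture outposts of total weight at least $w_1+w_3+\cdots$.*

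**Proof:** Count moves and captured outposts from now on. The opponent's $k$-th capture occurs no earlier than in his move
$$\Lambda-4\ell+2D(k-1)\quad\text{in (a)},\qquad\Lambda+\ell+2D(k-1)\quad\text{in (b)}.\tag{3}$$
If the player stands on a shortest path between two outposts, his opponent cannot be strictly closer to both. By the race rule, the player can then capture one of the two.

*The first capture.* In (b), he walks to the heaviest outpost, which takes at most $\Lambda+E$ moves. In (a), let $c,c'$ be the two heaviest outposts. He walks to $c+De_{c'}$, which lies on a shortest path between them. This takes at most $\Lambda-D+2E$ moves, so both are still free, and he captures one of them. In either case his first capture comes by move $\Lambda+4E$.

*The later captures.* After each capture, he walks to the point $p_c$, where $c$ is a heaviest free outpost. If $c$ is taken in the meantime, he continues to the corresponding point for a new heaviest free outpost. The whole trip takes at most $D+4E<2D$ moves, so one such correction suffices.

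The point $p_c$ lies on a shortest path from $c$ to every other outpost. He now captures $c$ if the race rule allows it, and otherwise the heaviest other free outpost. This takes at most $D+2E$ moves.

Thus, for $k\ge2$, he makes his $k$-th choice after at most
$$\Lambda+(2k-3)D+6kE<\Lambda+(2k-3)D+\ell$$
moves. By (3), the opponent then holds at most $k-1$ outposts, and the player holds $k-1$. In (a), the two heaviest free outposts therefore weigh at least $w_{2k}$ each.

In (b), if the opponent holds at most $k-2$ outposts, the two heaviest free ones weigh at least $w_{2k-1}$ each. If he holds $k-1$, then by (3) he cannot reach another outpost within the next $D$ moves. So the player captures $c$ itself, and $w(c)\ge w_{2k-1}$. □

## 4 The Attack

**Theorem 4.1.** *If some word is accepted, player I can force a win.*

**Proof:** Suppose I is at station $s$ and is to move, and II is at $y$. We say that II *passes* a test $i$ with $s_i=s$ if
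$$\tau(y,\beta_i)\le D+\rho_i.$$

We first show that if II passes all tests of $s$, then he is at a home point with register in $C_s$. Let $\zeta$ be the $V$-part of $y$, and let $i,i^*$ be the two copies of one test. Let $\mu_i$ be the norm of the part of $y+(G-H)e_h$ outside $V$ and outside the axes of $\beta_i$ and $\beta_{i^*}$. Then
$$D+K-\gamma_i\ \ge\ |y-\beta_i|\ \ge\ K-\langle\varepsilon_i,\zeta\rangle+D-y_{\beta_i}+|y_{\beta_{i^*}}|+\mu_i.$$
Averaging this with the same inequality for $i^*$ gives $\langle\varepsilon_i,\zeta\rangle\ge\gamma_i+\mu_i$. By Lemma 3.3, $\zeta\in C_s$. For the all-plus and all-minus sign vectors we then have $\langle\varepsilon_i,\zeta\rangle=\gamma_i$, so $\mu_i=0$ for two different pairs of tests. Hence $y$ is a home point.

Player I visits the stations of Lemma 3.2(a), one per round, as long as II passes all tests. By that lemma, II eventually fails a test $i$. At this moment nothing has been captured, and the position $y^0$ of II is within distance 1 of a home point. Restart the count of rounds here. We record three facts about II.

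1. The integer $g_j=\tau(y^0,\beta_j)-D-\rho_j$ satisfies $g_j\ge-3$ for all $j$, because $|y^0-\beta_j|\ge D+K-2$. Moreover, $g_i\ge1$.
2. He needs at least $R-H+|r|$ moves to reach $J+re_z$.
3. Call a route of II *slow* if it visits two outposts, or an outpost that is not one of the $\beta_j$. A slow route to $J+re_z$ takes at least $R+G+|r|$ moves. This follows from Remarks (b) and (c), since every outpost other than the $\beta_j$ is at distance at least $D+2G-H-1$ from $y^0$.

Player I walks to $\alpha_i$ and captures it in round $D$. He then walks to $J$, arriving in round
$$T=D+t_{\alpha_i}\le R+\eta.$$
Let $y$ be the position of II at the end of round $T$.

*Case 1: $Z^+$ is free and $\tau(y,Z^+)\ge32\eta$.* Player I captures $Z^+$ and is back at $J$ by round $R+65\eta$. By fact 2, the far cache is still free. If the race rule lets I capture it, he has a majority.

Otherwise II is within distance $\ell$ of $Z^-$ and could reach it by round $R+65\eta+\ell$. By fact 3, he holds either no outpost or a single $\beta_j$. By Lemma 3.4(a) and Remark (d), player I obtains at least
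$$w(Z^+)+w(\alpha_i)+W-B>2W+6B.$$

*Case 2: II has captured $Z^+$, or $\tau(y,Z^+)<32\eta$.* If II has captured $Z^+$, then by fact 2 he did so at most $29\eta$ moves ago, and he has captured nothing since. In either event, $y$ is at distance less than $32\eta$ from $Z^+$, so $\tau(y,Z^-)\ge\ell$. Also, the route of II, extended if necessary, reaches $Z^+$ by round $T+32\eta-1$. By fact 3, he holds either no outpost or a single $\beta_j$.

Player I walks to $Z^-$, capturing it and all free markers, and returns to $J$. Player II is then within distance $4\ell$ of $J$ and has reached no further outpost. So I can apply Lemma 3.4(a).

If II holds no outpost, I obtains at least $w(Z^-)+w(\alpha_i)+W>2W+6B$.

Suppose II holds $\beta_j$ and markers of total weight $F$. Then I obtains at least
$$w(Z^-)+(B-F)+w(\alpha_i)+W-w(\beta_j)=2W+6B+(2^i+2^j-F).$$
It remains to show that $F<2^i+2^j$. This is clear if $F=0$. Otherwise let $f_k$ be the deepest marker held by II, so that $F\le2^{k+1}$. He visited $\beta_j$ before $f_k$, since the other order would take more than $R-H+2\Lambda$ moves to reach $Z^+$. Therefore
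$$\tau(y^0,\beta_j)+t_{\beta_j}+2b_k+32\eta\ \le\ D+t_{\alpha_i}+32\eta-1.$$
By (2), this says $2b_k\le b_i+b_j-g_j$, that is,
$$2^{k+2}\le2^{i+1}+2^{j+1}-g_j.$$

If $j=i$, then $g_j\ge1$ gives $2^{k+1}<2^i+2^j$. If $j\ne i$, then $g_j\ge-3$ and divisibility by 4 give $2^{k+1}\le2^i+2^j$. This inequality is strict, because its right-hand side is not a power of two. □

## 5 The Defense

**Theorem 5.1.** *If no word is accepted, player II can prevent I from winning.*

**Proof:** We must cope with arbitrary real moves of I, including fractional moves and moves toward several outposts at once. For a position $x$ of I, define his *displacement*
$$P=|x_h-G|+|x_z|+\sum_c|x_c|,$$
where the sum runs over the outpost axes. It is initially 0 and changes by at most 1 per move. For every $j$,
$$|x-\alpha_j|\ge D+P-2\max(x_{\alpha_j},0).\tag{4}$$
The strategy of II has four phases.

**Phase 1: following.** After each move of I, let $\alpha_i$ be a nearest outpost among $\alpha_1,\dots,\alpha_m$, and put $k=\max(0,D-\tau(x,\alpha_i))$. Player II moves to a point
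$$-(G-H)e_h+\zeta+ke_{\beta_i},\qquad\text{with }\zeta\in C_{s_i}\text{ good}.$$
His starting point has this form. To see that he can maintain it, compare two consecutive positions of I.

If $k=0$ for both, II only changes his register, using Lemma 3.2(b).

Otherwise one of the two positions is within $D-1$ of some $\alpha_i$, and the other is within $D$ of it. By Remark (c), the nearest outposts of both positions belong to the station $s_i$. They are the same outpost if both values of $k$ are positive. The two values of $k$ differ by at most 1. So II keeps his register and moves at most one unit along $e_{\beta_i}$.

The phase ends after the first round in which $P\ge30\eta$. If that never happens, I captures nothing.

**Phase 2: hedging.** At the start of this phase, let $\alpha_i$ be the nearest outpost used in the last round, and let $\alpha_{i'}$ be the second nearest among $\alpha_1,\dots,\alpha_m$. Fix $i$ and $i'$ from now on. By (4), the distances from $x$ to any three of the $\alpha_j$ sum to at least $3D+P$. So every other $\alpha_j$ is at distance at least $D+10\eta$.

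The phase lasts $20\eta$ rounds, during which II keeps his register $\zeta$. Write $\kappa=\kappa_{ii'}$. By (1) and Lemma 3.2(b),
$$|\zeta-\varepsilon_i|\le\rho_i,\qquad|\zeta-\varepsilon_{i'}|\le\rho_{i'}+\kappa.$$
For the current position $x$ of I, let $\delta$ be the number closest to 0 in the interval
$$\big[\,D-\tau(x,\alpha_i),\ \ \tau(x,\alpha_{i'})-D-\kappa\,\big].$$
The interval is nonempty by Remark (c), and $\delta$ changes by at most 1 per round. At the start of the phase $\delta=k$: the left endpoint is $k$ if $k>0$ and is nonpositive otherwise, while the right endpoint is nonnegative because $|x-\alpha_{i'}|\ge D+\kappa/2$.

Let $S$ start at $k$ and increase by 1 in each round. Player II moves to
$$y=-(G-H)e_h+\zeta+\frac{S+\delta}2\,e_{\beta_i}+\frac{S-\delta}2\,e_{\beta_{i'}}.$$
Both coefficients are nondecreasing and their sum grows by 1, so these moves are legal. Since $S\le51\eta$, we get
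$$|y-J|=R-H+1-S.\tag{5}$$
Also $|y-\beta_i|\le\rho_i+D-\delta$ and $|y-\beta_{i'}|\le\rho_{i'}+\kappa+D+\delta$. By the choice of $\delta$,
$$\tau(y,\beta_j)\le\tau(x,\alpha_j)+\rho_j\qquad\text{for }j\in\{i,i'\}.\tag{6}$$

**Phase 3: running.** Restart the count of rounds, and let $x,y,\delta,S$ denote the values at the end of Phase 2. Nothing has been captured yet, $S\ge20\eta$, and $P\le51\eta$. We record two facts about I.

1. He needs at least $R-51\eta+|r|$ moves to reach $J+re_z$.
2. A route to $Z^-$ that visits two outposts, or an outpost that is not one of the $\alpha_j$, takes him at least $R+G+\ell$ moves. This follows from Remarks (b) and (c), since every outpost other than the $\alpha_j$ is at distance at least $D+2G-H-51\eta$ from $x$.

We claim that II can capture $Z^+$ and be at $J$ at the end of some round $T_1\le R+55\eta$, in such a way that the following holds. **If the play can continue so that I is at $Z^-$ by round $T_1+\ell$, then either**

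- **(A)** I holds no outpost, and II holds no outpost or a single $\beta_j$; or
- **(B)** for some $j$, the only outposts captured are $\alpha_j$ by I and $\beta_j$ by II, and II also holds $f_1,\dots,f_j$.

Here and below, outposts are counted up to the arrival of I at $Z^-$.

*Case 1: $|\delta|<10\eta$.* Then $\tau(x,\alpha_j)\ge D-10\eta$ for all $j$. For $i$ and $i'$ this follows from the definition of $\delta$, and for the others from the length of Phase 2. So a route of I through any $\alpha_j$ to $Z^-$ takes at least $R-10\eta+\ell$ moves.

Player II walks to $J$, arriving by round $R-79\eta$ according to (5). By fact 1, he can go on to capture $Z^+$. He is back at $J$ in a round $T_1\le R-15\eta$. Together with fact 2, this gives (A).

*Case 2: $|\delta|\ge10\eta$.* Then $\delta$ is an endpoint of its interval, so $\tau(x,\alpha_j)\le D-10\eta+1$ for some $j\in\{i,i'\}$. Player II walks to $\beta_j$, which he reaches well before I could, and then to $J$. By (6), (2) and Remark (b), he arrives in a round $T_0$ with
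$$T_0\le\tau(x,\alpha_j)+t_{\alpha_j}-2b_j-1\qquad\text{and}\qquad T_0\le R-69\eta.\tag{7}$$
At his next turn, fact 1 shows that all markers and both caches are still free.

Suppose I has captured $\alpha_j$ by then. He cannot reach $J+re_z$ before round $\tau(x,\alpha_j)+t_{\alpha_j}+|r|$. Player II walks to $f_j$, then to $Z^+$, then back to $J$. He reaches $f_k$, for $k\le j$, in round $T_0+b_k$, and $Z^+$ in round $T_0+2b_j+32\eta$. By (7), he is first at all these sites. He is back in round
$$T_1=T_0+2b_j+64\eta\le R+55\eta,$$
and fact 2 gives (B).

Suppose I has not captured $\alpha_j$ by then. Player II walks directly to $Z^+$, which he captures by fact 1. He is back in round $T_1=T_0+64\eta\le R-5\eta$. If I visits $\alpha_j$ later, he cannot reach $Z^-$ before round $T_0+t_{\alpha_j}+\ell>T_1+\ell$. By Remark (c), every other outpost among $\alpha_1,\dots,\alpha_m$ is at distance at least $D+10\eta-1$ from $x$. A route through one of them to $Z^-$ therefore takes more than $R+\ell$ moves. Together with fact 2, this gives (A). The claim is proved.

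**Phase 4: waiting.** By fact 1, the far cache is still free when II is to move in round $T_1+1$. From then on, II stays at $J$ as long as $Z^-$ is free and I needs fewer than $\ell$ moves to reach it.

If, at a turn of II, the far cache is free and I needs at least $\ell$ moves to reach it, then II captures it and has a majority. So assume this never happens. Then I could reach $Z^-$ by round $T_1+\ell$, and (A) or (B) holds. While II waits, I stays near $Z^-$ and reaches no further outpost. If I never captures $Z^-$, he gets at most one outpost and the markers, which is less than half of the total.

If I captures $Z^-$, then II applies Lemma 3.4(b), which limits I to the second share of the free outposts. By Remark (d), in situation (A) player I obtains at most
$$w(Z^-)+B+W=2W+4B.$$
In situation (B) he obtains at most
$$w(Z^-)+(B-2^{j+1})+w(\alpha_j)+W-w(\beta_j)=2W+6B.$$
Neither is a majority. □

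Theorems 4.1 and 5.1 reduce the problem of Theorem 2.1 to the geometric CSP. This completes the proof of Theorem 3.1.

On a graph, a player who can win can do so in polynomially many rounds, since he never needs to repeat a position between two captures. Nothing of this kind survives in the geometric game.

**Corollary 5.2.** *For the sites of Theorem 3.1, no computable function of the rational starting point of II bounds the number of rounds that I needs whenever he can force a win.*

**Proof:** The statement that I can force a win within $t$ rounds is a first-order sentence over the ordered field of real numbers. Such sentences are decidable by Tarski's theorem [9]. A computable bound would therefore contradict Theorem 3.1. □

## 6 The Maximum Norm and the Plane

Our reduction depends on the fact that II cannot round his position. When rounding is possible, the game is finite. The next lemma is the shadow argument familiar from pursuit games on graphs; see, e.g., [1].

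**Lemma 6.1.** *In any norm, let $Y\subseteq\mathbb R^d$ contain all sites and both starting points. Suppose $\varphi:\mathbb R^d\to Y$ fixes $Y$ pointwise and maps legal moves to legal moves. Then I can force a win in $\mathbb R^d$ if and only if he can do so when both players are confined to $Y$.*

**Proof:** Given a winning strategy in $Y$, player I uses it in $\mathbb R^d$ against the $\varphi$-image of II. Given a winning strategy in $\mathbb R^d$, he follows it in his imagination and plays its $\varphi$-image in $Y$.

In both cases, suppose he captures a site in the imagined game. Then he is on that site in the real game, and the real opponent has not been there before. So he holds the site in the real game as well. □

Taking $\varphi$ to be a coordinate projection shows that Theorem 3.1 holds in every sufficiently large dimension. In the other direction we have the following.

**Theorem 6.2.** *For rational input, it can be decided in exponential time whether I can force a win under the maximum norm in any dimension, or under the Manhattan norm in the plane.*

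**Proof:** Consider the maximum norm. Scale the instance so that all coordinates and the step length are integers. Let $Y$ be the set of integer points in the bounding box of the sites and starting points. Let $\varphi$ round each coordinate down and then clamp it to the box. Since the step length is an integer, $\varphi$ maps legal moves to legal moves.

By Lemma 6.1, it suffices to solve the game on $Y$. This game has exponentially many positions and can be solved by backward induction.

The map $(u,v)\mapsto(u+v,u-v)$ is an isometry from the Manhattan plane to the plane with the maximum norm, which gives the second statement. □

## 7 Conclusions

We have shown that the geometric CSP can be undecidable in fixed dimension, with one fixed set of customers. The difficulty comes from the stage of the game in which nobody captures anything and the players only make and answer threats.

Several questions remain. Our dimension is very large, and we do not know the smallest one in which the Manhattan game is undecidable; by Theorem 6.2, it is at least 3. Our sites house many customers each, and it would be interesting to manage with one customer per site. The register relies on the flat faces of the Manhattan ball, so the proof does not apply to the Euclidean norm. That case is open even in the plane, as is the version with continuous motion. Finally, our construction uses the many different shortest paths of Manhattan space, and it does not decide the conjecture of [3] that there are no draws on trees.

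## References

[1] M. Aigner and M. Fromme. A game of cops and robbers. *Discrete Appl. Math.*, **8** (1984), pp. 1–12.

[2] E. Asarin, O. Maler, and A. Pnueli. Reachability analysis of dynamical systems having piecewise-constant derivatives. *Theoret. Comput. Sci.*, **138** (1995), pp. 35–65.

[3] S. P. Fekete, R. Fleischer, A. Fraenkel, and M. Schmitt. Traveling salesmen in the presence of competition. *Theoret. Comput. Sci.*, **313** (2004), pp. 377–392. arXiv:cs/0212001.

[4] G. Ibragimov, B. Khoussainov, and A. Pauly. Computability aspects of differential games in Euclidian spaces. arXiv:1903.00688, 2019.

[5] G. Kendall and J. Li. Competitive travelling salesmen problem: a hyper-heuristic approach. *J. Oper. Res. Soc.*, **64** (2013), pp. 208–219.

[6] M. Nasu and N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. *Information and Control*, **15** (1969), pp. 250–273.

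[7] J. H. Reif and S. R. Tate. Continuous alternation: the complexity of pursuit in continuous domains. *Algorithmica*, **10** (1993), pp. 156–181.

[8] G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.

[9] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, Berkeley, 1951.
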